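\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathcal Q}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Nonradial eigenfunctions]{Nonradial eigenfunctions for rotationally invariant fully nonlinear operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Esteban, Felmer and Quaas, and later Ikoma and Ishii, found all the radial eigenfunctions of a radially symmetric, 1-homogeneous, fully nonlinear elliptic operator in a ball. We show that these are far from being all the eigenfunctions. In the disk, every rotationally invariant operator $F(D^2u)$ with a one-sided smoothness property at matrices of rank one has infinitely many nonradial eigenfunctions. For Pucci's operators in the disk, with any ellipticity ratio larger than one, there are at least $cn$ different eigenfunctions with $n$ nested nodal curves when $n$ is large. Hence the number of eigenpairs grows at least at the rate of Weyl's law. In higher dimensions Pucci's operators have infinitely many nonradial eigenfunctions for all but countably many ratios.
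\end{abstract}
\maketitle

\section{Introduction}

Bifurcation theory for a nonlinear elliptic equation starts from the eigenfunctions of its homogeneous part. In this article we look for nontrivial solutions $(\mu,u)$ of
\begin{equation}\label{E}
F(D^2u)=-\mu u\quad\mbox{in } B,\qquad u=0\quad\mbox{on }\partial B,
\end{equation}
where $B$ is the unit ball of $\R^N$, $N\ge2$, and $F$ is positively homogeneous and uniformly elliptic. The model cases are Pucci's operators $\M^\pm_{\lambda,\Lambda}$.

Eigenfunctions of one sign are well understood in general domains, by the work of Lions \cite{L}, Quaas and Sirakov \cite{QS} and Armstrong \cite{A}, among others. For eigenfunctions that change sign, Busca, Esteban and Quaas \cite{BEQ} described the radial spectrum of Pucci's operators. Esteban, Felmer and Quaas \cite[Theorem 1.1]{EFQ} then treated general convex, radially invariant operators. They proved that for each $n\ge0$ there are, up to positive multiples, exactly two radial eigenfunctions $u_n^\pm$ with $n$ interior zeros, one for each sign at the origin. Ikoma and Ishii \cite{II1,II2} removed convexity and allowed unbounded coefficients and Robin conditions. Demengel \cite{De} considered singular and degenerate operators.

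In these results completeness refers to radial functions only. Birindelli, Leoni and Pacella \cite{BLP} obtained bounds and symmetry properties that other eigenpairs of Pucci's operator must satisfy. If $F$ is odd, nonradial eigenfunctions come from odd reflection of the principal eigenfunction of a sector. But a convex homogeneous operator is odd only if it is linear, and in general neither separation of variables nor a variational principle is available. We know of no published result giving infinitely many nonradial eigenfunctions for Pucci's operators with $\lambda<\Lambda$.

Our purpose is to add such eigenfunctions to the sequences of \cite{EFQ,II1}. The assumptions are as follows.
\begin{itemize}
\item[(H1)] $F(sM)=sF(M)$ for $s\ge0$.
\item[(H2)] $\M^-_{\lambda,\Lambda}(M-M')\le F(M)-F(M')\le \M^+_{\lambda,\Lambda}(M-M')$, where $0<\lambda\le\Lambda$.
\item[(H3)] $F(O^TMO)=F(M)$ for every orthogonal matrix $O$.
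\item[(H4)] ($N=2$) For some $\delta>0$, the functions $\ell\mapsto F(\diag(\pm1,\ell))$ are of class $C^{1,1}$ on $[-\delta,0]$ and on $[0,\delta]$.
\end{itemize}
For planar operators depending only on the Hessian, (H1)--(H3) are exactly the hypotheses of \cite{EFQ} without convexity. Condition (H4) allows a corner at $\ell=0$. It holds for Pucci's operators, for finite min-max combinations of weighted sums of eigenvalues, and whenever $F$ is $C^2$ away from $0$.

We use polar coordinates $(r,\theta)$ and write $\mathbb D_k$ for the group generated by $\theta\mapsto-\theta$ and $\theta\mapsto\theta+2\pi/k$.

\begin{teo}\label{T1}
Let $N=2$ and assume (H1)--(H4). There are constants $c_0,C_0>0$ and a set of integers $k$ of positive lower density, for each of which \eqref{E} has a classical solution $(\mu_k,u_k)$ such that the symmetry group of $u_k$ is exactly $\mathbb D_k$ and $c_0k^2\le\mu_k\le C_0k^2$.
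\end{teo}

For Pucci's operators there are many more. Given $\lambda<\Lambda$, let $\xi$ be the unique number in $(\Lambda^{-1/2},\lambda^{-1/2})$ such that
\begin{equation}\label{xi}
X\tanh\frac{\pi X}2=Y\tan\frac{\pi Y}2,\qquad X=\sqrt{\Lambda\xi^2-1},\quad Y=\sqrt{1-\lambda\xi^2},
\end{equation}
and put $P=\pi(\sqrt\lambda+\sqrt\Lambda)$ and $\kappa=\xi P/2$.

\begin{teo}\label{T2}
Let $N=2$ and $F=\M^\pm_{\lambda,\Lambda}$ with $\lambda<\Lambda$. Then $\kappa>\pi$. Given $\ve>0$, for every large $n$, every integer $k$ with
$$(\pi+\ve)n\le k\le(\kappa-\ve)n$$
and each choice of sign, \eqref{E} has a classical solution $(\mu^\pm_{n,k},u^\pm_{n,k})$ such that:
\begin{itemize}
\item[i)] $u^\pm_{n,k}(0)=\pm1$, and the symmetry group of $u^\pm_{n,k}$ is exactly $\mathbb D_k$;
\item[ii)] the zero set of $u^\pm_{n,k}$ in $B$ consists of $n$ disjoint closed curves $r=r_i(\theta)$;
\item[iii)] $\mu^\pm_{n,k}=(1+o(1))(nP/2)^2$ as $n\to\infty$, uniformly in $k$.
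\end{itemize}
Consequently, if $\mathcal N(M)$ is the number of eigenfunctions with $\mu\le M$, counted up to positive multiples and orthogonal transformations, then
$$\liminf_{M\to\infty}\frac{\mathcal N(M)}M\ge\frac{4(\kappa-\pi)}{P^2}>0 .$$
\end{teo}

The radial theory accounts for only about $4\sqrt M/P$ of these eigenfunctions. Outside the radial class, therefore, the number of nodal curves and the sign at the origin do not determine an eigenfunction. In higher dimensions we prove the following.

\begin{teo}\label{T3}
Let $N\ge3$ and $F=\M^\pm_{\lambda,\Lambda}$. For all but countably many ratios $\Lambda/\lambda$, problem \eqref{E} has infinitely many nonradial eigenfunctions. More precisely, there is $C$ such that for every large $M$ one of them has its eigenvalue in $[M,CM]$.
\end{teo}

Some restriction of the class of operators in \cite{EFQ} is necessary. The operator $\Delta+\partial_\theta$ in the disk belongs to that class, and all its eigenfunctions with real eigenvalue are radial. We do not know whether (H4), or the exceptional set in Theorem \ref{T3}, can be removed. As in Weyl's law, we count with multiplicity, and we do not claim that different eigenfunctions have different eigenvalues.

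The proofs use the fixed point index in cones of functions that are monotone in $\theta$. These cones and the computation of the index in them go back to Dancer \cite{D1,D2}; see \cite{AG,GI} for nodal solutions of semilinear equations. If the $k$-th cone contained only radial eigenfunctions, the number of those that are stable in the $k$-th angular mode would have a prescribed parity. We contradict this with an asymptotic formula for the stability threshold, analogous to the classical formula for the first zero of a Bessel function of large order \cite{W}.

Theorem \ref{T2} comes from a second mechanism. The function $u_n^\pm$ is linearly unstable in the modes $k<\kappa n$, roughly. Because of the corner of Pucci's operator, perturbations that are small but much larger than $1/k$ are damped as soon as $k>\pi n$. Between the two thresholds a nonradial solution is trapped near the radial one.

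Section \ref{prelim} contains preliminary results on radial solutions, and Section \ref{stab} studies their angular stability. We prove Theorems \ref{T1} and \ref{T3} in Section \ref{degree}, and Theorem \ref{T2} in Section \ref{disk}.

\section{The radial solutions: preliminaries}\label{prelim}

From now on, either $N=2$ and (H1)--(H4) hold, or $N\ge3$ and $F$ is a Pucci operator. We write Pucci's operators as $\sum h(e_i)$, where the $e_i$ are the eigenvalues of the Hessian and $h(t)$ is $\Lambda t^+-\lambda t^-$ or $\lambda t^+-\Lambda t^-$.

For $g\in C(\bar B)$ there is a unique $u=Sg\in W^{2,N}_{loc}(B)\cap C(\bar B)$ with $F(D^2u)=-g$ in $B$ and $u=0$ on $\partial B$. It is $C^2$ in $B$ if $g$ is H\"older continuous. This follows from \cite[Chapters 7 and 8]{CC}, together with the Evans--Krylov theorem for Pucci's operators and Nirenberg's theorem in the plane \cite[Chapter 4]{FR}. By (H2),
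$$F(D^2u_1)-F(D^2u_2)=\tr\big(\mathbf A(x)D^2(u_1-u_2)\big)$$
with $\mathbf A$ measurable and $\lambda I\le\mathbf A\le\Lambda I$. By a \emph{linear equation} we always mean one with such coefficients. The ABP and Krylov--Safonov estimates \cite[Chapter 9]{GT} give $\alpha>0$ such that
\begin{equation}\label{lip}
\|u_1-u_2\|_{C^\alpha(\bar B)}\le C\|F(D^2u_1)-F(D^2u_2)\|_{L^N(B)}\quad\mbox{if } u_1=u_2\mbox{ on }\partial B.
\end{equation}
In particular $S$ is continuous and compact. All eigenvalues are positive, by the maximum principle.

If $u_1,u_2$ are radial and $C^2$, the linear operator acting on $d=u_1-u_2$ has the form $\tilde a d''+(N-1)\tilde b d'/r$ with $\tilde a,\tilde b\in[\lambda,\Lambda]$. Multiplying by $\sgn(d')/\tilde a$ and dropping a nonnegative term, we get
\begin{equation}\label{volt}
|d'(r)|\le\frac1\lambda\int_0^r|F(D^2u_1)-F(D^2u_2)|.
\end{equation}

Let $f(m,\ell)=F(\diag(m,\ell,\dots,\ell))$. As in \cite{EFQ}, the relation $f(m,\ell)+w=0$ is equivalent to $m=G(\ell,w)$, with $G$ Lipschitz and positively homogeneous. Where $f$ is differentiable we put $a=\partial_mf$ and $b=\partial_\ell f/(N-1)$. Then $a,b\in[\lambda,\Lambda]$, $\partial_wG=-1/a$ and $\partial_\ell G=-(N-1)b/a$. We have $G(0,w)=-w/a_0$, where $a_0$ equals $a_+=-f(-1,0)$ for $w>0$ and $a_-=f(1,0)$ for $w<0$. By (H4), or by the explicit form of Pucci's operators, and by Euler's identity, there is $b_0$ depending only on the signs of $\ell$ and $w$ such that
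\begin{equation}\label{ab}
|a-a_0|+|b-b_0|\le \frac{C|\ell|}{|\ell|+|w|}\quad\mbox{at the point }(G(\ell,w),\ell).
\end{equation}

Let $w^\pm$ be the radial solutions of $F(D^2w)+w=0$ in $\R^N$ with $w^\pm(0)=\pm1$. They are obtained by dilating the principal eigenfunctions of \cite{II1} and continuing them as solutions of $w''=G(w'/r,w)$. By \eqref{volt} and Gronwall's lemma, a radial solution is determined by its value at $0$. Thus the radial eigenpairs are, up to positive multiples, $(R^2,w^\pm(R|x|))$ with $w^\pm(R)=0$. We write $w$ for either of $w^\pm$.

\begin{lemma}\label{diff}
$F$ is differentiable at $D^2w(x)$ for almost every $x$, and the linearized operator is $Lv=av_{rr}+b(\Delta v-v_{rr})$. The coefficients $a(r),b(r)$ depend only on $\sigma=\sgn w'$ and $\zeta=rw/w'$, in the same way for $w^+$ and $w^-$.
\end{lemma}
\begin{proof}
The zeros of $w'$ are simple. Between two of them,
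$$r\zeta'=r^2+\zeta-\sigma\zeta G(\sigma,\sigma\zeta).$$
So on the set $\{\zeta'=0\}$ the quantity $r^2$ is a locally Lipschitz function of $\zeta(r)$. At an accumulation point of this set, difference quotients would give $2r=0$. Hence the zeros of $\zeta'$ are isolated, and preimages of null sets under $\zeta$ are null.

By homogeneity, $G$ is differentiable at $(\sigma,\sigma\zeta)$ for almost every $\zeta$. Also, each of the conditions $w''=0$ and $w''=w'/r$ corresponds to one value of $\zeta$. Therefore, for almost every $r$, the numbers $w''$ and $w'/r$ are distinct and nonzero, and $f$ is differentiable at $(w'',w'/r)$. This suffices when $N=2$, since simple eigenvalues depend smoothly on the matrix. Pucci's operators are smooth near every nonsingular matrix.
\end{proof}

Let $W$ solve $W''=G(0,W)$, $W(0)=0$, $W'(0)=1$. It has period $P=\pi(\sqrt{a_+}+\sqrt{a_-})$ and satisfies $W'^2+W^2/a_0=1$. For a $C^2$ function $y(r)$ with $(y,y')\neq(0,0)$, we define the amplitude $A>0$ and the continuous phase $\vp$ by $(y,y')=A\,(W(\vp),W'(\vp))$. Differentiation gives
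\begin{equation}\label{pruf}
A'=gW'(\vp),\qquad \vp'=1-\frac gA\,W(\vp),\qquad\mbox{where } g=y''-G(0,y).
\end{equation}
In particular $\vp'=1$ at the zeros of $y$, so $\vp$ crosses each zero of $W$ at most once. We regard $a_0,b_0$ as $P$-periodic functions of $\vp$. Along $w$, \eqref{ab} becomes
\begin{equation}\label{ab2}
|a-a_0|+|b-b_0|\le\frac C{1+|\zeta|}\le \frac C{1+r|W(\vp)|}.
\end{equation}

The next lemma shows that $w^+$ and $w^-$ remain out of phase at infinity.

\begin{lemma}\label{phase}
Let $Q=(N-1)b_0WW'/a_0$ and let $\gamma$ be its mean value. As $r\to\infty$, the phases of $w^\pm$ satisfy
$$\vp'=1+Q(\vp)/r+O(r^{-2}),\qquad \vp^\pm=r+\gamma\log r+c_\pm+O(1/r).$$
Moreover $c_+-c_-\notin P\Z$.
\end{lemma}
\begin{proof}
Put $\tilde G(\ell,w)=G(\ell,w)-G(0,w)+(N-1)b_0\ell/a_0$. By \eqref{ab}, $|\partial_\ell\tilde G|\le C|\ell|/(|\ell|+|w|)$. Integration and Euler's identity give $|\tilde G|+|w\partial_w\tilde G|\le C\ell^2/(|\ell|+|w|)$. By \eqref{pruf}, $\vp'=1+Q(\vp)/r+E(\vp,r)$ with $E=-W\tilde G(W'/r,W)$. Both $Q$ and $E$ are Lipschitz in $\vp$, and for $r\ge1$
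\begin{equation}\label{Eb}
|E|\le\frac C{r^2},\qquad |\partial_\vp E|\le\frac C{r(1+r|W(\vp)|)}.
\end{equation}
Let $Q_1$ be a periodic primitive of $Q-\gamma$, and let $\psi=\vp-Q_1(\vp)/r-r-\gamma\log r$. Then
$$\psi'=E\Big(1-\frac{Q-\gamma}r\Big)+\frac{Q_1-Q(Q-\gamma)}{r^2},$$
and the right hand side also obeys \eqref{Eb}. This proves the expansions.

Suppose that $c_+-c_-\in P\Z$. Shifting one phase by a multiple of $P$, we have $\vp^+-\vp^-=O(1/r)$. For large $r$ we also have $|\vp^+-\vp^-|\le2|\psi^+-\psi^-|$, so
$$|(\psi^+-\psi^-)'|\le\frac{C\,|\psi^+-\psi^-|}{r(1+r|W(\vp^+)|)}.$$
The integral of $(1+r|W(\vp^+)|)^{-1}$ over one period is $O(r^{-1}\log r)$, so the coefficient is integrable at infinity. Since $\psi^+-\psi^-\to0$, Gronwall's lemma gives $\vp^+=\vp^-$ for large $r$. Then $w^+$ is a positive multiple of $w^-$ on $(0,\infty)$, which is false near $0$.
\end{proof}

\section{A theory for the angular stability of radial eigenfunctions}\label{stab}

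On the spherical harmonics of degree $l$, the operator $L$ acts as
$$L_lv=av''+b\Big(\frac{N-1}rv'-\frac{t_l^2}{r^2}v\Big),\qquad t_l=\sqrt{l(l+N-2)}.$$
Let $\rho>0$ solve $\rho'/\rho=(N-1)b/(ar)$, and consider
$$\Q_{R,t}(v)=\int_0^R\rho\Big(v'^2+\Big(\frac{t^2b}{r^2}-1\Big)\frac{v^2}a\Big)dr$$
on the $H^1$ functions that vanish at $R$ and near $0$. The \emph{stability threshold} of $w^\pm$ is
$$\tau^\pm(R)=\inf\{t\ge0\ :\ \Q_{R,t}\ge0\}.$$
It is nondecreasing in $R$ and at most $R/\sqrt\lambda$. In this section we compute it up to $o(1)$.

The lowest $P$-periodic eigenvalue of $-d^2/d\vp^2+V_0$, where $V_0=(\xi^2b_0-1)/a_0$, is continuous and strictly increasing in $\xi\ge0$. It is negative at $\xi=0$ and positive for large $\xi$. We fix the value $\xi>0$ at which it vanishes, and the positive periodic solution $p$ of $p''=V_0p$ with $\int_0^Pp^{-2}=P$. We put
$$s(\vp)=\int_0^\vp p^{-2},\qquad J=s(\{W>0\})\subset\R/P\Z .$$
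Thus $s(\vp)-\vp$ is periodic, and $J$ is an open arc with $0<|J|<P$.

\begin{lemma}\label{pucci}
For Pucci's operators with $\lambda<\Lambda$, the number $\xi$ is given by \eqref{xi}. Moreover $\kappa>\pi$ and $|J|\ne P/2$.
\end{lemma}
\begin{proof}
Use the variable $\vartheta$ with $d\vp=\sqrt{a_0}\,d\vartheta$, so that $W'=\cos\vartheta$. Here $b_0=h'(\cos\vartheta)$, and the equation is $p_{\vartheta\vartheta}=(\xi^2b_0-1)p$ on $(0,\pi)$ and on $(\pi,2\pi)$. Up to a reflection, $b_0=\Lambda$ on $(0,\pi/2)$ and $b_0=\lambda$ on $(\pi/2,\pi)$. Condition \eqref{xi} says that $\cosh X\vartheta$ and a multiple of $\cos Y(\pi-\vartheta)$ join to form a positive Neumann solution on $(0,\pi)$. Its even extension is the periodic solution. It follows that $|J|/P=\sqrt{a_+}/(\sqrt{a_+}+\sqrt{a_-})\ne1/2$.

Now let $\xi_1=2\pi/P$ and $d=(\sqrt\Lambda-\sqrt\lambda)/(\sqrt\Lambda+\sqrt\lambda)$. Then $\xi_1^2b_0-1=d^2+2d\sgn\cos\vartheta$. For $y=1-d\cos\vartheta$ we find
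$$\frac1\pi\int_0^\pi\big(y_\vartheta^2+(\xi_1^2b_0-1)y^2\big)=d^2\Big(\frac32+\frac{d^2}2-\frac8\pi\Big)<0 .$$
Hence $\xi>\xi_1$, that is, $\kappa>\pi$.
\end{proof}

\begin{prop}\label{asym}
There is a locally Lipschitz function $\Theta$, the same for both signs, with $\Theta'(R)=\xi-(c+o(1))R^{-2/3}$ for some $c>0$, such that
$$\tau^\pm(R)=\Theta(R)+\xi\big(s(\vp_R)-\vp_R\big)+o(1),\qquad \vp_R=\vp^\pm(R),$$
as $R\to\infty$ through the zeros of $w^\pm$.
\end{prop}
\begin{proof}
All estimates below are uniform for $t=\xi R+O(R^{1/3})$.

\emph{Step 1. Factorization and localization.} Let $m(r)=p'(\vp(r))/p(\vp(r))$, $\tilde p=\exp\int m\,dr$ and $v=\tilde p\,y$. Since $m'=\vp'(V_0-m^2)$, an integration by parts gives
$$\Q_{R,t}(v)=\int_0^R\rho\tilde p^2(y'^2+qy^2)\,dr,\qquad q=\Big(\frac{t^2}{r^2}-\xi^2\Big)\frac ba+e,$$
where
$$e=D+(\vp'-1)(m^2-V_0)-\frac{(N-1)bm}{ar},\qquad D=\frac{\xi^2b-1}a-V_0 .$$
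By \eqref{ab2} and Lemma \ref{phase}, there is a bounded periodic function $q_0$ such that
\begin{equation}\label{e}
e=D+\frac{q_0(\vp)}r+O\Big(\frac1{r(1+r|W|)}\Big),\qquad |D|\le \frac C{1+|\zeta|}.
\end{equation}

Let $R_*<R$ with $R-R_*=R^{2/5}+O(1)$. We claim that for large $R$ the integral over $(0,R_*)$ is nonnegative for every $y$. On this interval the first term of $q$ is at least $cR^{2/5}/r$. On an interval $I$ of length between $1$ and $2$, located at a large $r$, the weight $\rho\tilde p^2$ varies by a bounded factor, and \eqref{e} gives
$$\int_I|e|y^2\le C\frac{\log r}r\int_I(y^2+y'^2).$$
So there is a fixed $r_0$ such that the integral over $(r_0,R_*)$ is nonnegative. On $(0,r_0)$ we have $|e|\le C/r$, so $q\ge0$. This proves the claim. It remains to study the integral over $(R_*,R)$, with no condition at $R_*$ for a lower bound and with $y(R_*)=0$ for an upper bound.

\emph{Step 2. Averaging.} On $(R_*,R)$ we use the variable $x=s(\vp_R)-s(\vp(r))\in(0,x_*)$, where $x_*=R^{2/5}+O(1)$. The functions $\rho$, $\vp'$ and $\tilde p/p(\vp)$ are constant there up to factors $1+O(R^{-3/5})$. So the integral is a positive multiple of
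$$\int_0^{x_*}(\omega y_x^2+\hat qy^2)\,dx,\qquad \omega=1+O(R^{-3/5}),\quad \hat q=p^4q\,\big(1+O(R^{-3/5})\big).$$
Put
$$T=t-\xi R-\xi\big(s(\vp_R)-\vp_R\big),\qquad g(x)=\frac{2\xi(T+\xi x)}R=O(R^{-3/5}).$$
Since $R-r=\vp_R-\vp+O(R^{-3/5})$, we have
$$\frac{t^2}{r^2}-\xi^2=g(x)+\frac{2\xi^2(s(\vp)-\vp)}R+O(R^{-6/5}).$$
Call \emph{cell} an $x$-interval between two consecutive maxima of $w$. It has length $P$. Up to an error whose $L^1$ norm on each cell is $O(R^{-6/5})$,
$$\hat q=g\,p^4b_0/a_0+p^4D+q_1(\vp)/R,$$
where $q_1$ is a fixed bounded periodic function.

We compute $\int p^4D\,dx=\int p^2D\,d\vp$ over a cell. On the half of the cell where $\sgn w'=\sigma$, Lemma \ref{diff} gives $D=D_\sigma(\zeta)$. The variable $\zeta=rW/W'$ runs over $\R$, with $d\zeta/d\vp=rW'^{-2}(1+O(1/r))$. Write $p^2W'^2=\Phi_\sigma(z)$ with $z=W/W'$. Since $d\vp/dz=W'^2=(1+z^2/a_0)^{-1}$, we have $|\Phi_\sigma|+|z\Phi_\sigma'|\le C/(1+z^2)$. The integral over the half cell is therefore
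$$\int_\R D_\sigma(\zeta)\,\Phi_\sigma\Big(\frac\zeta r\Big)\frac{1+O(1/r)}r\,d\zeta=\frac1R\int_\R D_\sigma(\zeta)\,\Phi_\sigma\Big(\frac\zeta R\Big)d\zeta+O(R^{-8/5}\log R).$$
It follows that the mean of $p^4D+q_1/R$ over each cell is $(c_2(R)+o(1))/R$. The function $c_2$ is the same for $w^+$ and $w^-$. By \eqref{e} and the bounds on $\Phi_\sigma$, it satisfies $c_2(R)=O(\log R)$ and $c_2'(R)=O(R^{-1}\log R)$.

Let $c_1>0$ be the mean of $p^4b_0/a_0$ in $x$, and let $\chi(x)$ be the periodic primitive of $p^4b_0/a_0-c_1$ with mean zero. We have shown that
$$\hat q=c_1g+\frac{c_2(R)+o(1)}R+\beta',\qquad \beta=g\chi+O(R^{-1}\log R),$$
with $o(1)$ uniform in $x$. The two incomplete cells are absorbed in $\beta$. We choose $R_*$ so that $\chi(x_*)=0$, and the additive constant in $\beta$ so that $\beta(x_*)=0$. Note that $\beta=O(R^{-3/5})$ and $\int_0^x\beta=O(R^{-3/5}\log R)$.

\emph{Step 3. Comparison with the Airy operator.} Bound $\omega$ above or below by a constant $\omega_0=1+O(R^{-3/5})$. Since $y(0)=0$ and $\beta(x_*)=0$,
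$$\int(\omega_0y_x^2+\beta'y^2)=\int\Big(\omega_0\big(y_x-\beta y/\omega_0\big)^2-\beta^2y^2/\omega_0\Big).$$
Substitute $y=\tilde y\exp\int_0^x\beta/\omega_0$. Our integral then lies between the two forms
$$\int_0^{x_*}\Big((1\pm R^{-1/2})\tilde y_x^2+\frac{2c_1\xi^2x+2c_1\xi T+c_2(R)\pm o(1)}R\,\tilde y^2\Big)dx .$$
Let $-\iota<0$ be the first zero of the Airy function. The natural length scale is $R^{1/3}$, and $x_*/R^{1/3}\sim R^{1/15}$. By the exponential decay of the Airy function, either condition at $x_*$ changes the lowest eigenvalue of the half-line problem by less than any power of $1/R$. So in all cases the lowest eigenvalue is
$$\iota\Big(\frac{2c_1\xi^2}R\Big)^{2/3}+\frac{2c_1\xi T+c_2(R)+o(1)}R .$$
Its sign decides whether $\Q_{R,t}\ge0$. This proves the proposition with
$$\Theta(R)=\xi R-\frac{\iota\,(2c_1\xi^2)^{2/3}R^{1/3}+c_2(R)}{2c_1\xi}.\qedhere$$
\end{proof}

We call an integer $k\ge2$ \emph{regular} if $\tau^\pm(R)\neq t_k$ at all zeros $R$ of $w^\pm$. We denote by $\nu^\pm(k)$ the number of zeros $R$ of $w^\pm$ with $\tau^\pm(R)<t_k$, and put $\nu(k)=\nu^+(k)+\nu^-(k)$. By Proposition \ref{asym}, these zeros satisfy $R\le Ck$.

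\begin{corollary}\label{parity}
The regular integers with $\nu(k)$ even have positive lower density. For Pucci's operators with $\lambda<\Lambda$, so do the regular integers with $\nu(k)$ odd.
\end{corollary}
\begin{proof}
For large real $k$ define $r_k$ by $\Theta(r_k)=k+(N-2)/2=t_k+o(1)$, and put $Z(k)=r_k+\gamma\log r_k$. For a zero $R$ of $w^\pm$ at bounded distance from $r_k$, Proposition \ref{asym} and Lemma \ref{phase} give
$$\tau^\pm(R)-t_k=\xi\big(s(\vp_R)-c_\pm-Z(k)\big)+o(1).$$
When $|R-r_k|$ exceeds a fixed constant, both $\tau^\pm(R)-t_k$ and $s(\vp_R)-c_\pm-Z(k)$ have the sign of $R-r_k$.

Suppose that $k$ is large and that both points $Z(k)+c_\pm$ stay at a fixed distance from $\partial J$ modulo $P$. Then $k$ is regular, and $\nu^\pm(k)$ is the number of zeros of $W$ between $\vp^\pm(0)$ and $s^{-1}(Z(k)+c_\pm)$. Since $\pm W(\vp^\pm(0))>0$, the number $\nu(k)$ is even if and only if $Z(k)$ lies in exactly one of the arcs $J-c_+$ and $J-c_-$. These arcs are different by Lemma \ref{phase}, so their symmetric difference contains an arc. If $|J|\ne P/2$, as in Lemma \ref{pucci}, the complement of the symmetric difference also contains an arc.

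It remains to see that the sequence $Z(k)$ visits every arc with positive lower density. We have $Z'(k)=1/\xi+(c'+o(1))k^{-2/3}$ with $c'>0$. If $1/(\xi P)$ is irrational, the steps $Z(k+1)-Z(k)$ converge to an irrational rotation, so each arc is visited with bounded gaps. If it is rational with denominator $d$, then $Z(dj)$ advances modulo $P$ by steps asymptotic to a positive multiple of $j^{-2/3}$. In each turn, a fixed proportion of these steps falls in the given arc.
\end{proof}

\section{Nonradial eigenfunctions through degree theory}\label{degree}

In this section $\theta$ is the polar angle in the $(x_1,x_2)$-plane and $k\ge2$. Let $K_k$ be the closed convex cone of functions in $C(\bar B)$ that are even and $2\pi/k$-periodic in $\theta$, and nonincreasing for $\theta\in[0,\pi/k]$. Let $H\subset K_k$ be the space of functions independent of $\theta$, and let $\Pi$ be the average in $\theta$. Then $K_k=H\oplus K_k^0$, where $K_k^0=K_k\cap\ker\Pi$. The harmonic polynomial $Y_k=\mathrm{Re}\,(x_1+ix_2)^k$ belongs to $K_k^0$.

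For a spherical harmonic $Y$ we write $u_Y(r)=\int_{S^{N-1}}u(r\omega)Y(\omega)\,d\omega$. By monotonicity,
\begin{equation}\label{four}
u_{Y_k}\ge0\quad\mbox{and}\quad u_{Y_k}\not\equiv0\qquad\mbox{for } u\in K_k\setminus H .
\end{equation}
When $N=2$, every symmetry of such a function must preserve $\cos k\theta$, so its symmetry group is exactly $\mathbb D_k$.

We use the fixed point index for compact maps of closed convex sets \cite{GD}. If $\mu\ge0$ has no eigenfunction in $K_k$, we denote by $I_k(\mu)$ the index of $\mu S$ at $0$ in $K_k$. Clearly $I_k(0)=1$.

\begin{lemma}\label{cone}
$S$ maps $K_k$ into $K_k$ and $H$ into $H$. There are $c_0,C_0>0$ such that:
\begin{itemize}
\item[i)] if $0\le\mu\le c_0k^2$, $u\in K_k$ and $u-\mu Su$ is constant, then $u\in H$; for such $\mu$, the number $I_k(\mu)$, when defined, equals the index of $\mu S$ in $H$;
\item[ii)] if $\mu\ge C_0k^2$, $u\in K_k$ and $u=\mu Su$, then $u\in H$; for such $\mu$, the number $I_k(\mu)$, when defined, is zero.
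\end{itemize}
\end{lemma}
\begin{proof}
$S$ commutes with orthogonal maps. For $\vartheta\in[0,\pi/k]$, consider $d_\vartheta u=u(2\vartheta-\theta)-u(\theta)$ in the sector $\{\vartheta<\theta<\vartheta+\pi/k\}$ of $B$. If $u$ is even and $2\pi/k$-periodic, $d_\vartheta u$ vanishes on the flat sides, and $u\in K_k$ if and only if $d_\vartheta u\ge0$ for all $\vartheta$. The function $d_\vartheta Sg$ solves a linear equation with right hand side $-d_\vartheta g$ and zero boundary values. So the maximum principle gives $S(K_k)\subset K_k$. From now on let $d=d_{\pi/2k}u$. For $u\in K_k$, $d\equiv0$ implies $u\in H$.

i) Suppose that $u-\mu S(\Pi u+\sigma(u-\Pi u))$ is constant, with $\sigma\in[0,1]$. The sector lies in a slab of width $\pi/k$, so $\sup d\le C\mu k^{-2}\sup d$. Hence $u\in H$ if $c_0$ is small. This also shows that $\sigma$ provides an admissible homotopy from $\mu S$ to $\mu S\Pi$, whose range lies in $H$.

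ii) Suppose that $u=S(\mu u+\sigma Y_k)$ with $\sigma\ge0$. Then $d\ge0$ and $\tr(\mathbf AD^2d)+\mu d\le0$, with strict inequality if $\sigma>0$. If $d\not\equiv0$, then $d>0$ in the sector. The sector contains a closed ball with center $x_0$ and radius $r_0=c/k$. In it, $\psi=(r_0^2-|x-x_0|^2)^2$ satisfies $\M^-_{\lambda,\Lambda}(D^2\psi)+C_0k^2\psi\ge0$ for a suitable $C_0$. Touching $d$ from below by a multiple of $\psi$ contradicts the strong maximum principle. Hence $d\equiv0$, $u\in H$ and $\sigma=0$. Since there is no fixed point for $\sigma>0$, the index is zero.
\end{proof}

Next we linearize $S$ at $u_R(x)=w(R|x|)$, for any $R>0$. When using $L$ and $L_l$, we identify functions on $B$ with functions on the ball $B_R$ by dilation.

\begin{lemma}\label{lin}
For every $g\in C(\bar B)$, the limit $\dot Sg=\lim_{\ve\to0}R^2\big(S(u_R+\ve g)-Su_R\big)/\ve$ exists in $C(\bar B)$. The operator $\dot S$ is linear and compact, commutes with rotations, and preserves $H$ and $K_k^0$. Moreover:
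\begin{itemize}
\item[i)] if $v\in W^{2,N}(B_R)$ vanishes on the boundary and $Lv=-g$, then $v=\dot Sg$;
\item[ii)] if $Y$ has degree $l$, then $v=(\dot Sg)_Y$ satisfies $L_lv=-g_Y$ and $v(R)=0$; for $l=0$ it also satisfies $\rho v'=-\int_0^r\rho g_Y/a$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $v,g$ be as in i). By Lemma \ref{diff} and dominated convergence,
$$F(D^2w+\ve D^2v)=-w-\ve g+o(\ve)\quad\mbox{in } L^N(B_R).$$
By \eqref{lip}, the limit exists and equals $v$.

We claim that such a $v$ exists when $g=g_0(r)Y(\omega)$, with $g_0$ continuous and zero near $0$. It suffices to find a positive solution $y$ of $L_ly=0$ with $yY\in W^{2,N}$. Indeed, one then adds a multiple of $y$ to the particular solution that vanishes near $0$. For $l=0,1$ take $y=1$ and $y=r$. For $l\ge2$, the quantity $z=ry'/y$ must solve
$$rz'=z-z^2+\frac ba\big(t_l^2-(N-1)z\big).$$
Since $t_l^2\ge2N$, some interval $[1+c,C]$ is forward invariant. Letting the initial point tend to $0$, we get a solution that stays in this interval on $(0,R]$. Then $D^2(yY)=O(r^{c-1})$, which proves the claim.

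Finite sums of such $g$ are dense in $L^N$. So \eqref{lip} extends the limit to all $g$ and gives linearity and compactness. The equation in ii) passes to the limit. So does the formula for $l=0$, if we approximate the spherical mean of $g$ boundedly. The invariance properties are inherited from $S$, because $u_R$ is radial.
\end{proof}

\begin{lemma}\label{local}
Let $\mathcal E$ be $H$ or $H\times\R$. Let $\Psi$ map a neighborhood of $z_0\in\mathcal E$ in $\mathcal E\oplus K_k^0$ into $\mathcal E\oplus K_k^0$, with $\Psi(z_0)=z_0$. Assume that $\Psi$ is Lipschitz with values in $C^\alpha$ (or $C^\alpha\times\R$), and that it has a G\^ateaux derivative $\Psi'=\Psi_0'\oplus\dot S$ at $z_0$, with $I-\Psi_0'$ injective on $\mathcal E$.

If $t_k\ne\tau(R)$, then $\Psi'$ has no nonzero fixed point in $\mathcal E\oplus K^0_k$, and $z_0$ is an isolated fixed point of $\Psi$. Its index is $\pm1$ if $\tau(R)<t_k$, and $0$ if $\tau(R)>t_k$.
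\end{lemma}
\begin{proof}
Consider $-L_k$ in $L^2(\rho\,dr/a)$. Its form domain consists of the $v$ with $v(R)=0$ and $\int\rho(v'^2+v^2/r^2)<\infty$. This space embeds compactly, and the functions vanishing near $0$ are dense in it. Let $\sigma_1>0$ be the lowest eigenvalue and $\psi>0$ its eigenfunction. Then $\sigma_1-1$ has the sign of $t_k-\tau(R)$.

For $g\in K_k^0$ put $\langle g\rangle=\int_0^Rg_{Y_k}\psi\rho/a$. By \eqref{four}, this is positive unless $g=0$. The function $v=(\dot Sg)_{Y_k}$ vanishes at $0$ and $R$, and $L_kr\le-c/r$. So $|v|\le Cr$ by the maximum principle, and then $|v'|\le C$ by the equation. As $\rho$ is bounded, $v$ is in the form domain. Hence $\langle\dot Sg\rangle=\langle g\rangle/\sigma_1$.

If $\sigma_1>1$, the equation $g=\sigma\dot Sg$ with $0\le\sigma\le1$ has only the zero solution in $K_k^0$, so $\dot S$ has index $1$ there. If $\sigma_1<1$, the equation $g=\dot Sg+\sigma Y_k$ with $\sigma\ge0$ forces $g=0$ and $\sigma=0$, so the index is $0$. The compact linear map $\Psi_0'$ has index $\pm1$.

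By the product formula, it remains to check that the convex homotopy from $\Psi$ to $z_0+\Psi'(\cdot-z_0)$ has no other fixed points near $z_0$. Suppose $z_j\to z_0$ are such points. By the Lipschitz bound, a subsequence of $(z_j-z_0)/\|z_j-z_0\|$ converges, and its limit is a nonzero fixed point of $\Psi'$ in $\mathcal E\oplus K_k^0$. We have just excluded this.
\end{proof}

For $N\ge3$, we call a zero $R$ of $w$ \emph{nondegenerate} if for no $l\ge1$ does $L_lv+v=0$ have a nontrivial bounded solution on $(0,R)$ with $v(R)=0$. For $N=2$ no such condition is needed, because $H$ consists of radial functions.

\begin{prop}\label{jump}
Let $k$ be regular, and let $0\le\mu_1<\mu_2$ have no eigenfunction in $K_k$. Assume that every eigenfunction in $K_k$ with eigenvalue in $(\mu_1,\mu_2)$ is radial. If $N\ge3$, assume also that all zeros of $w^\pm$ are nondegenerate. Then $I_k(\mu_1)+I_k(\mu_2)$ has the parity of the number of pairs $(\pm,R)$ with
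$$w^\pm(R)=0,\qquad \mu_1<R^2<\mu_2,\qquad \tau^\pm(R)<t_k .$$
\end{prop}
\begin{proof}
We use Ize's complementing function \cite{I}. On $\{u\in K_k:\|u\|_\infty<2\}\times(\mu_1,\mu_2)$ consider
$$\Psi(u,\mu)=\big(\mu Su,\ \mu-(\|u\|_\infty-1)\big).$$
Its fixed points are the normalized radial eigenpairs, which are finite in number. Choose $\mu_1<\mu_1'<\mu_2'<\mu_2$ so that all their eigenvalues lie in $(\mu_1',\mu_2')$. Deform $\|u\|_\infty-1$ linearly into $(\mu-\mu_1')(\mu_2'-\mu)$. At a boundary point with $u=\mu Su$, either $\mu=\mu_i$ and $u=0$, or $\|u\|_\infty=2$ and $\mu$ is an eigenvalue. Both functions are negative in the first case and positive in the second, so the homotopy is admissible. At its end the only fixed points are $(0,\mu_i')$, with indices $\pm I_k(\mu_i)$.

We now compute the index of $\Psi$ at a normalized radial eigenpair $(u_0,R^2)$. Near this point, the solutions of $u=\mu Su$ are $(cu_0,R^2)$ with $c>0$. So a linear homotopy replaces $\|u\|_\infty$ by $u(0)/u_0(0)$. The derivative of the new map is
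$$(v,m)\mapsto\big(\dot S(v+mR^{-2}u_0),\ m-v(0)/u_0(0)\big),$$
where we used $\dot Su_0=u_0$. Let $(v,m)\in H\times\R$ be a fixed point of it. Then $v(0)=0$, and $v$ is radial by Lemma \ref{lin} and nondegeneracy. Moreover $v(R)=0$ and $\rho v'=-\int_0^r\rho(v+mR^{-2}u_0)/a$. The function $\rho(v'u_0-vu_0')$ vanishes at $0$ and $R$, which gives $m\int\rho u_0^2/a=0$. Hence $m=0$. Since $\rho$ is increasing, $|v'|\le\lambda^{-1}\int_0^r|v|$, and so $v=0$. Lemma \ref{local} applies, and additivity of the index completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $k$ be regular with $\nu(k)$ even. By Corollary \ref{parity}, these integers have positive lower density. Suppose that all eigenfunctions in $K_k$ are radial. Apply Proposition \ref{jump} with $\mu_1=0$ and $\mu_2$ large. Since $I_k(0)=1$ and $I_k(\mu_2)=0$, the number $\nu(k)$ is odd, a contradiction. So there is an eigenfunction in $K_k\setminus H$. Its symmetry group is $\mathbb D_k$ by \eqref{four}, and Lemma \ref{cone} gives the bounds on its eigenvalue.
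\end{proof}

For $N\ge3$ we need nondegeneracy. We use the following consequence of Siegel's transcendence theorem, known as Bourget's hypothesis \cite[\S15.28]{W}: if $q\ge0$ is rational and $l\ge1$ is an integer, the Bessel functions $J_q$ and $J_{q+l}$ have no common positive zero.

\begin{lemma}\label{generic}
Let $N\ge3$. For all but countably many ratios $\Lambda/\lambda$, all zeros of $w^\pm$ are nondegenerate.
\end{lemma}
\begin{proof}
By scaling, it suffices to treat $h(t)=\eta t^+-t^-$ with $\eta\in(0,\infty)$. Here $a=h'(w'')$ and $b=h'(w')$. Near $0$ these coefficients are equal and constant. So the bounded solutions of $L_lv+v=0$ are the multiples of one solution $v_l\sim r^l$.

The coefficients change only at zeros of $w'$ and $w''$. Those of $w'$ are simple. On a maximal interval where $w'\neq0$, the function $y=h(w'')=-w-(N-1)bw'/r$ satisfies
$$(\rho y)'=\rho\big((N-1)b/r^2-1\big)w' .$$
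Thus $\sgn(w')\rho y$ increases while $r^2<(N-1)b$, and has negative derivative afterwards. It is positive near the left endpoint and negative at the right one. So $y$ has exactly one zero in the interval, and it is simple. Finally, at a zero of $w$ we have $w'\ne0$ and $y\ne0$.

Consequently $w$ and $v_l$ are obtained by joining, in a $C^1$ way, solutions of Bessel type equations. The constants $a,b\in\{1,\eta\}$ follow a pattern independent of $\eta$, and each junction is a simple zero of the first or second derivative of the preceding piece of $w$. By induction and the implicit function theorem, the junctions, the $j$-th zero $R_j$ of $w$, and the number $v_l(R_j)$ are real analytic functions of $\eta\in(0,\infty)$.

At $\eta=1$, the functions $w$ and $v_l$ are multiples of $r^{-q}J_q$ and $r^{-q}J_{q+l}$, with $q=N/2-1$. So $v_l(R_j)\ne0$ there. Each of these countably many analytic functions therefore has at most countably many zeros.
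\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Take $\lambda<\Lambda$ as in Lemma \ref{generic}. By Corollary \ref{parity}, for large $M$ there are regular integers $k,k'$ between $\sqrt{2M/c_0}$ and a fixed multiple of $\sqrt M$, with $\nu(k)$ even and $\nu(k')$ odd. We may assume $c_0<\lambda$. Then every zero with $R^2\le2M$ is counted in both $\nu(k)$ and $\nu(k')$.

Suppose that all eigenfunctions with eigenvalue in $[M,CM]$ are radial, where $C$ is large. Choose $\mu_1\in[M,2M]$ and $\mu_2\in[CM/2,CM]$ that are not eigenvalues. By Lemma \ref{cone}, $I_k(\mu_1)=I_{k'}(\mu_1)$ and $I_k(\mu_2)=I_{k'}(\mu_2)=0$. All zeros counted in $\nu(k)$ or $\nu(k')$ have $R^2<\mu_2$. Proposition \ref{jump} now shows that $\nu(k)$ and $\nu(k')$ have the same parity, a contradiction.
\end{proof}

\section{Multiple eigenfunctions for Pucci's operators in the disk}\label{disk}

In this section we prove Theorem \ref{T2}. So $N=2$, $F$ is a Pucci operator with $\lambda<\Lambda$, and $t_k=k$. We fix a sign and relax the boundary condition, considering
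\begin{equation}\label{free}
F(D^2u)+u=0\ \mbox{ in } B_R,\qquad u\mbox{ constant on }\partial B_R,\qquad u(0)=\pm1,\qquad u\in K_k .
\end{equation}
After dilation, the solutions are the fixed points in $K_k$ of
$$\Psi_R(u)=R^2\big(Su-(Su)(0)\big)\pm1 .$$
The only radial one is $u_R$.

We need two more standard estimates, both uniform for $R\ge1$. Write $\Omega_s(x)=B_R\cap B_s(x)$ for $x\in\bar B_R$. First, the Evans--Krylov theorem up to the boundary \cite{CC,Sa} gives, after decreasing $\alpha$,
\begin{equation}\label{EK}
\|u\|_{C^{2,\alpha}(\Omega_1(x))}\le C\sup_{\Omega_2(x)}|u|
\end{equation}
for solutions of \eqref{free}. Second, in the plane $\|D^2d\|_{L^2(B_R)}\le C\|\tr(\mathbf AD^2d)\|_{L^2(B_R)}$ for $d\in W^{2,2}$ vanishing on $\partial B_R$, with $C=C(\lambda,\Lambda)$ \cite{T}. We localize this by cutoff functions and interpolation, and combine it with the Krylov--Safonov estimate. If moreover $\tr(\mathbf AD^2d)+d=0$, we obtain
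\begin{equation}\label{tal}
\|d\|_{W^{2,2}(\Omega_1(x))}+\|d\|_{C^\alpha(\Omega_1(x))}\le C\sup_{\Omega_2(x)}|d| .
\end{equation}

For a solution of \eqref{free}, put $U=\Pi u$, $v=u-U$ and $A=(U'^2+U^2/a_0)^{1/2}$. Let $\eta_k=1/\log k$. We call the solution \emph{nearly radial} if
\begin{equation}\label{near}
|v|+|Dv|+|D^2v|\le\eta_kA\quad\mbox{on }\bar B_R .
\end{equation}

\begin{lemma}\label{mean}
For a nearly radial solution, $A>0$, and the amplitude and phase of $U$ satisfy
$$|A'|/A+|\vp'-1|+|U''-G(0,U)|/A\le C\big(\eta_k+(1+r)^{-1}\big).$$
\end{lemma}
\begin{proof}
By \eqref{near}, $|F(D^2U)+U|\le C\eta_kA$. So \eqref{volt} gives $|U'|\le C\int_0^rA$. Since $U(0)=\pm1$, there is a fixed $r_0>0$ such that $c\le A\le C$ and $|U'|\le Cr$ on $[0,r_0]$. Therefore
$$|U''-G(0,U)|\le C(|U'|/r+\eta_kA)\le C\big(\eta_k+(1+r)^{-1}\big)A$$
for all $r$. The conclusion follows from \eqref{pruf}.
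\end{proof}

The threshold $\pi$ in Theorem \ref{T2} comes from the following Liouville property.

\begin{lemma}\label{liou}
Let $0<y_0<P/2$, let $x_0\in(-\infty,\infty]$, and let $a(x)\in[\lambda,\Lambda]$ be measurable. Let $V(x,y)$, defined for $x<x_0$, be even and $2y_0$-periodic in $y$ and nonincreasing for $y\in[0,y_0]$. Assume that its $W^{2,2}$ norms on unit squares are bounded, and that $V=0$ on $x=x_0$ if $x_0$ is finite. If
$$a(x)V_{xx}+h(V_{yy})+V$$
depends only on $x$, then so does $V$.
\end{lemma}
\begin{proof}
Let $z=-V_y\ge0$ in the strip $\{x<x_0,\ 0<y<y_0\}$, and let $\hat h(t)=-h(-t)$. Then $z$ has zero boundary values and is a weak solution of
$$z_{xx}+\partial_y\big(\hat h(z_y)/a\big)+z/a=0 .$$
This is a uniformly elliptic equation in divergence form. So $z$ is bounded, by \cite[Theorems 8.17 and 8.25]{GT}.

Choose $\sigma>1$ with $y_0<P/(2\sqrt\sigma)$. Join at their maxima two quarter cosine waves of lengths $\frac\pi2\sqrt{\lambda/\sigma}$ and $\frac\pi2\sqrt{\Lambda/\sigma}$, in the appropriate order. This gives a solution of $(\hat h(Z'))'+\sigma Z=0$ that is positive on an interval of length $P/(2\sqrt\sigma)$. After a translation, $Z>0$ on $[0,y_0]$.

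Suppose that $s_*=\sup z/Z>0$, and take $s\in(s_*/\sigma,s_*)$. For some measurable $\tilde b\in[\lambda,\Lambda]$, the function $E=z-sZ-\ve x^2$ satisfies
$$E_{xx}+\partial_y(\tilde bE_y/a)=(\sigma sZ-z)/a-2\ve\ge0$$
when $\ve>0$ is small. It is negative on the boundary and for large $|x|$, so $E\le0$. Letting $\ve\to0$ we get $s_*\le s$, a contradiction. Hence $z=0$.
\end{proof}

\begin{prop}\label{apriori}
Let $\varrho<P/(2\pi)$. If $k$ is large and $R\le\varrho k$, then every nearly radial solution satisfies \eqref{near} with strict inequality at all points.
\end{prop}
\begin{proof}
Suppose that equality holds at some point, along a sequence $k\to\infty$. Then $v\not\equiv0$, so $R\ge\sqrt{c_0}\,k$ by Lemma \ref{cone}.

\emph{Step 1. The size of $v$.} Let $\delta=\max|v|/A\le\eta_k$, attained at radius $r_*$. By Lemma \ref{mean}, $A$ varies by a bounded factor over bounded distances. So \eqref{EK} bounds the $C^{2,\alpha}(\Omega_1(x))$ norms of $u$, $U$ and $v$ by $CA(|x|)$. Interpolation at the point of equality gives $\eta_k\le C\delta^{\alpha/(2+\alpha)}$. Hence
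\begin{equation}\label{size}
\delta\to0,\qquad k\delta\to\infty .
\end{equation}
The function $v$ is the average of the differences $u-u\circ O$ over rotations $O$, and \eqref{tal} applies to each of them. Thus
\begin{equation}\label{vb}
\|v\|_{W^{2,2}(\Omega_1(x))}+\|v\|_{C^\alpha(\Omega_1(x))}\le C\delta A(|x|).
\end{equation}
Now $v$ vanishes on $\partial B_R$, and somewhere on every circular arc of angle $2\pi/k$ centered at $0$. So the H\"older bound gives $R-r_*\ge c$ and $r_*\ge ck$.

\emph{Step 2. Blow up.} Multiply $u$ by a positive constant so that $A(r_*)=1$. Along a subsequence,
$$\pi r_*/k\to y_0\in(0,P/2),\qquad R-r_*\to x_0\in(0,\infty],\qquad \vp(r_*)\to\vp_0\pmod P .$$
Use the coordinates $x=r-r_*$ and $y=y_0k\theta/\pi$, and put $V_k=v/\delta$. By Lemma \ref{mean}, $A\to1$ locally uniformly and $U\to W(\vp_0+x)$ in $C^2_{loc}$. By \eqref{vb}, a subsequence of $V_k$ converges locally uniformly, and weakly in $W^{2,2}_{loc}$, to a function $V$ on $\{x<x_0\}$. This function has the symmetry, monotonicity, bounds and boundary values required in Lemma \ref{liou}. It has mean zero in $y$, and $\max_y|V(0,y)|=1$.

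Let $I\subset(-\infty,x_0)$ be a compact interval on which $W(\vp_0+x)\neq0$, so that $a_0=a_0(\vp_0+x)$ is constant on $I$. In the polar frame, $D^2u$ has diagonal entries $u_{rr}$ and $\ell=u_r/r+v_{\theta\theta}/r^2$, and off-diagonal entry $\beta=(v_\theta/r)_r$. For $x\in I$, the entry $u_{rr}$ stays away from zero and has the sign of $-W$, while $\ell,\beta\to0$ uniformly. The eigenvalues are therefore $u_{rr}+O(\beta^2)$ and $\ell+O(\beta^2)$, so
$$a_0u_{rr}+h(\ell)+u=O(\beta^2).$$
By \eqref{vb}, $\beta/\delta$ is bounded in $L^2_{loc}$, so $\beta^2=o(\delta)$ in $L^2_{loc}$. By \eqref{size}, $u_r/r=O(1/k)=o(\delta)$, so $\ell=\delta\,\partial_{yy}V_k+o(\delta)$ in $L^2_{loc}$. Hence, for some functions $g_k(x)$,
\begin{equation}\label{Vk}
a_0\,\partial_{xx}V_k+h(\partial_{yy}V_k)+V_k=g_k(x)+o(1)\quad\mbox{in } L^2(I\times(0,2y_0)).
\end{equation}

\emph{Step 3. Passage to the limit.} Let $d=V_k-V_j$, and let $\chi(x)\ge0$ be smooth with support in $I$. Multiply the difference of the equations \eqref{Vk} by $\chi d_{yy}$ and integrate over a period. The terms $g_k,g_j$ drop out, and
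$$\int\chi\, d_{xx}d_{yy}=\int\chi\, d_{xy}^2-\frac12\int\chi''d_y^2 .$$
By Rellich's theorem, $d\to0$ in $W^{1,2}_{loc}$ as $j,k\to\infty$. Since $h'\ge\lambda$, we conclude that $\int\chi d_{yy}^2\to0$. So $\partial_{yy}V_k$ converges strongly, and $a_0V_{xx}+h(V_{yy})+V$ is independent of $y$ for almost every $x<x_0$. By Lemma \ref{liou}, $V$ is independent of $y$. Having mean zero, it vanishes, which contradicts $\max_y|V(0,y)|=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We know from Lemma \ref{pucci} that $\kappa>\pi$. We may assume $2\ve<\kappa-\pi$. Put
$$R_1=\frac{kP}{2\kappa-\ve}<R_2=\frac{kP}{2\pi+\ve}.$$
Let $\Sigma\subset[0,R_2]\times K_k$ consist of $(0,\pm1)$ and of the pairs $(R,u)$ such that $u$ is a nearly radial fixed point of $\Psi_R$.

\emph{Step 1. The total index is one.} The set $\Sigma$ is bounded by Lemma \ref{mean}. For $R^2\le c_0k^2$, all fixed points are radial and so belong to $\Sigma$. For the other values of $R$, \eqref{EK} shows that uniform convergence of fixed points implies convergence in $C^2(\bar B)$. Hence $\Sigma$ is compact, and by Proposition \ref{apriori} it is relatively open in the set of all fixed points. By homotopy invariance, the index of the slice of $\Sigma$ at $R$ does not depend on $R$. It equals $1$, because $\Psi_0$ is constant.

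\emph{Step 2. The radial solutions have index zero.} We have $\xi R_1=2\kappa k/(2\kappa-\ve)$. So Proposition \ref{asym} and the monotonicity of $\tau$ give $\tau(R)>k$ for $R\ge R_1$, if $k$ is large. The derivative of $\Psi_R$ at $u_R$ is $g\mapsto\dot Sg-(\dot Sg)(0)$. A radial fixed point $g$ of this map has $g(0)=0$ and $|g'|\le\lambda^{-1}\int_0^r|g|$, so it vanishes. By Lemma \ref{local}, $u_R$ is isolated and has index $0$.

The isolation is uniform for $R\in[R_1,R_2]$. Suppose that nonradial fixed points $(R^j,u^j)$ converge to $(R,u_R)$. The normalized differences $g^j=(u^j-u_{R^j})/\|u^j-u_{R^j}\|_\infty\in K_k$ vanish at $0$, are constant on $\partial B$, and solve $\tr(\mathbf A^jD^2g^j)+(R^j)^2g^j=0$. The Hessians of $u^j$ and $u_{R^j}$ converge uniformly to $D^2u_R$, and $F$ is $C^1$ near $D^2u_R(x)$ for almost every $x$. So the $\mathbf A^j$ can be chosen to converge almost everywhere to the coefficients of $L$. The $g^j$ are bounded in $W^{2,2}(B)$. By Lemma \ref{lin} i), a subsequence converges uniformly to a nonzero fixed point in $K_k$ of the derivative. This contradicts Lemma \ref{local}.

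\emph{Step 3. A continuum of nonradial solutions.} By Steps 1 and 2, the nonradial elements of $\Sigma$ with $R_1\le R\le R_2$ form a compact, relatively open set of fixed points whose slices have index $1$. By the Leray--Schauder continuation theorem \cite{GD}, this set contains a connected subset $\mathcal C$ meeting both $R=R_1$ and $R=R_2$.

Normalize the phase of $U=\Pi u$ by $\vp(0)=\vp^\pm(0)$. The final phase $\vp(R)$ is a continuous function on $\mathcal C$, and $\vp(R)=R+o(k)$ by Lemma \ref{mean}. Let $\vp_n=nP/2+O(1)$ be the $(n+1)$-th zero of $W$ after $\vp^\pm(0)$. The hypothesis on $k$ gives
$$\frac{kP}{2\kappa-2\ve}\le\frac{nP}2\le\frac{kP}{2\pi+2\ve}.$$
So for large $n$ we have $\vp(R)<\vp_n$ at the points of $\mathcal C$ with $R=R_1$, and $\vp(R)>\vp_n$ at those with $R=R_2$. Hence $\vp(R)=\vp_n$ at some $(R,u)\in\mathcal C$. There $U(R)=0$, so the constant boundary value of $u$ is zero. Thus $u\in K_k\setminus H$ is an eigenfunction with $\mu=R^2=(1+o(1))(nP/2)^2$. Together with \eqref{four}, this proves i) and iii).

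\emph{Step 4. Nodal curves and counting.} By \eqref{near}, the phase of $r\mapsto u(r,\theta)$ is defined on every ray and differs from that of $U$ by $O(\eta_k)$. The two phases agree at $r=0$, where $Du=0$ by symmetry, and at $r=R$, where $u=U=0$. By \eqref{pruf}, $u$ has exactly $n$ zeros in $(0,R)$ on each ray, and they are simple. The implicit function theorem gives ii).

By i) and ii), different triples $(\pm,n,k)$ give inequivalent eigenfunctions. Summing over $n\le(2+o(1))\sqrt M/P$ and over both signs, we obtain
$$\mathcal N(M)\ge(\kappa-\pi-2\ve-o(1))\,\frac{4M}{P^2}.$$
Since $\ve$ is arbitrary, the proof is complete.
\end{proof}

\end{document}
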